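\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\newtheorem{notate}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\V}{\mathcal{V}}
\newcommand{\hV}{\widehat{\mathcal{V}}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\hP}{\widehat{\mathcal{P}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Cn}[1]{\mathcal{C}\mathrm{at}_{(\infty,#1)}}
\newcommand{\op}{\mathrm{op}}
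\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Set}{\mathrm{Set}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator*{\colim}{colim}
\setlist[enumerate]{leftmargin=*}

\title{Adjoint strings and Yoneda embeddings of $(\infty,n)$-categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{18N65, 18D20, 18A40}

\begin{document}

\begin{abstract}
Rosebrugh and Wood proved that the category of sets is the only locally small category whose Yoneda embedding has four successive left adjoints. We show that the same property characterizes the $(\infty,n+1)$-category of $(\infty,n)$-categories for every $0\le n\le\omega$, and that three adjoints characterize presheaves on small complete lattices. More generally, we determine exactly which presentably monoidal $\infty$-categories are characterized by four adjoints among the categories enriched in them. The classical proof rests on the theorem of Freyd and Street on the size of categories. We show that this theorem fails for bicategories, and prove a substitute in all dimensions, which for $(\infty,2)$-categories is a necessary and sufficient condition.
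\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Many properties of a locally small category $\B$ can be read off from the adjoints of its Yoneda embedding $Y\colon\B\to\Fun(\B^{\op},\Set)$. The existence of a left adjoint is a strong form of cocompleteness, called \emph{totality}~\cite{SW}, which holds for every locally presentable category. A second adjoint is much rarer, though it exists for presheaves on any small category. Rosebrugh and Wood~\cite{RW} proved that at the fourth step a single example is left: there is a string of adjunctions
\[ U\dashv V\dashv W\dashv X\dashv Y \]
if and only if $\B$ is equivalent to the category of sets. No generators, exactness properties or accessibility conditions are assumed.

This statement makes sense wherever there is a Yoneda embedding. One may therefore ask whether it characterizes spaces among $\infty$-categories, $\infty$-categories among $(\infty,2)$-categories, and in general a monoidal category $\V$ among the categories enriched in $\V$. In this paper we answer these questions for every presentable base. Let us define the \emph{height} of a locally small enriched category to be the number of successive left adjoints of its Yoneda embedding. For an $(\infty,n+1)$-category this is the embedding into presheaves of small $(\infty,n)$-categories, and we have the following result.

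\begin{thm}[See Theorem~\ref{t:higher}]\label{t:intro-1}
Let $0\le n\le\omega$ and let $\B$ be a locally small $(\infty,n+1)$-category.
\begin{enumerate}
\item $\B$ has height at least $3$ if and only if $\B\simeq\Fun(L^{\op},\Cn{n})$ for a small complete lattice $L$.
\item $\B$ has height at least $4$ if and only if $\B\simeq\Cn{n}$. Its height is then exactly $4$.
\end{enumerate}
\end{thm}

The second part is an instance of a criterion valid over any presentable base. Call an object $q\in\V$ \emph{co-subterminal} if all mapping spaces out of $q$ are empty or contractible.

\begin{thm}[See Theorem~\ref{t:general} and Corollary~\ref{c:base}]\label{t:intro-2}
Let $\V$ be a presentably monoidal $\infty$-category, not necessarily symmetric. The following are equivalent:
\begin{enumerate}
\item A locally small $\V$-category has height at least $4$ if and only if it is equivalent to $\V$.
\item The unit of $\V$ is terminal, and every co-subterminal object $q$ with $q\otimes q\simeq q$ is initial.
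\end{enumerate}
\end{thm}

These conditions hold for every Grothendieck topos and every $\infty$-topos, for posets, for strict $n$-categories, and for $(\infty,\omega)$-categories with the Gray tensor product.

The proof for sets has two halves. One first shows formally that $\B$ is the category of presheaves on a reflective subcategory $\A$. One then applies the theorem of Freyd and Street~\cite{FS}: if $\A$ and its category of presheaves are both locally small, then $\A$ is small. The first half can be adapted to any base. The second is the real obstacle, since the Freyd--Street theorem is false from dimension two onwards. To say what remains of it, call $x$ a \emph{$0$-retract} of $a$ if $x\simeq a$, and a \emph{$(k+1)$-retract} of $a$ if $\id_x$ is a $k$-retract of some composite $x\to a\to x$.

\begin{thm}[See Theorem~\ref{t:size} and Example~\ref{ex:failure}]\label{t:intro-3}
Let $0\le n\le\omega$, let $\A$ be a locally small $(\infty,n+1)$-category, and consider the following conditions:
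\begin{enumerate}
\item There is a small set $S$ of objects such that every object of $\A$ is a $2$-retract of a member of $S$.
\item $\Fun(\A^{\op},\Cn{n})$ is locally small.
\item There is a small set $S$ of objects such that every object of $\A$ is, for some finite $k$, a $k$-retract of a member of $S$.
\end{enumerate}
Then $(1)\Rightarrow(2)\Rightarrow(3)$, and the three conditions are equivalent when $n\le1$. For $n\ge1$ they do not imply that $\A$ is small.
\end{thm}

For $n\ge2$ we do not determine the exact place of (2) between (1) and (3). Only the implication $(2)\Rightarrow(3)$ is needed for Theorem~\ref{t:intro-1}. The proof of Theorem~\ref{t:intro-2} uses no statement of this kind, and relies on the fourth adjoint instead.

We begin in \S\ref{s:prelim} by fixing conventions on size and recalling the enriched category theory that we use. In \S\ref{s:strings} we carry out the formal half of the argument, which relates the height of a category to that of its category of presheaves. In \S\ref{s:general} we establish a diagonal lemma and deduce Theorem~\ref{t:intro-2} by applying it to presheaves built from large coproducts. In \S\ref{s:size} we apply the same lemma to presheaves constructed by induction on the dimension, and obtain Theorems~\ref{t:intro-3} and~\ref{t:intro-1}.

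\subsection*{Relation to other work}
The closest earlier work is~\cite{RW}, which treats $\V=\Set$. The reduction in \S\ref{s:atomic} follows its strategy, and Remark~\ref{r:pullbacks} extends an observation made there. The size theorem for ordinary categories was conjectured by Street and proved by Freyd; proofs were published by Foltz~\cite{Foltz} and by Freyd and Street~\cite{FS}. The idea of assembling many presheaves into one with too many endomorphisms comes from~\cite{FS}, and Lemma~\ref{l:diagonal} is a relative form of it. Ordinary categories of height at least $2$ are known as \emph{totally distributive} categories, see~\cite{MRW,LW}, and their order-theoretic counterparts are studied in~\cite{CCD}. Our $k$-retracts are the targets of the condensations of Gaiotto and Johnson-Freyd~\cite{GJF}, of whose work we use only this definition. The unicity theorem of Barwick and Schommer-Pries~\cite{BSP} is of a different nature from Theorem~\ref{t:intro-1}: it axiomatizes the underlying $\infty$-category of $\Cn{n}$ by means of generators and colimits. We know of no earlier version of the theorem of~\cite{RW} for higher categories or for a general base of enrichment.

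\numberwithin{thm}{subsection}

\section{Preliminaries}\label{s:prelim}

Questions of size are central in what follows, so we state our conventions in some detail. We fix two Grothendieck universes, the first containing an infinite set and belonging to the second, and call their elements \emph{small} and \emph{large} respectively. Smallness is always understood up to equivalence.

\subsection{Enriched categories}

Throughout, $\V$ is a presentable $\infty$-category with a monoidal structure which preserves small colimits in each variable. It may be an ordinary category, in which case we recover classical enriched category theory.

\begin{notate}
We write $I$, $\emptyset$ and $\ast$ for the unit, the initial object and the terminal object of $\V$. The internal hom $[m,K]$ is defined by $\Map(v,[m,K])\simeq\Map(v\otimes m,K)$. For a set $S$ we write $S\cdot m$ for the coproduct of $S$ copies of $m$.
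\end{notate}

Let $\hV$ be the $\infty$-category of functors from $\V^{\op}$ to large spaces which preserve small limits. It is presentably monoidal relative to the large universe. The embedding $\V\subseteq\hV$ is monoidal and preserves small limits, small colimits and internal homs. By~\cite[Proposition 5.5.2.2]{HTT}, an object $Z\in\hV$ lies in $\V$ if and only if $\Map(v,Z)$ is small for every $v\in\V$.

\begin{define}
By a \emph{$\V$-category} we mean a large $\hV$-enriched $\infty$-category in the sense of~\cite{GH}. It is \emph{locally small} if its hom objects $\A(a,b)$ lie in $\V$, and \emph{small} if moreover its set of equivalence classes of objects is small.
\end{define}

Functors, natural transformations and adjunctions between $\V$-categories are always enriched. Limits, colimits and the mapping spaces $\Map(a,b)=\Map(I,\A(a,b))$ are those of the underlying $\infty$-category.

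\subsection{Presheaves and adjunctions}

A presentable left $\hV$-module is enriched in $\hV$, with hom objects that we denote by $\hom(-,-)$. We call a functor between two such modules \emph{cocontinuous} if it preserves colimits and tensors; equivalently, it is an enriched left adjoint. We use the following standard facts.

\begin{thm}[{\cite{Hin1,Hin2,Heine,HeineBi}, see also~\cite{BM}}]\label{t:recall}
Let $\A$ be a $\V$-category, and let $\hP(\A)$ be the presentable left $\hV$-module of $\hV$-valued presheaves on $\A$.
\begin{enumerate}
\item There is a fully faithful functor $y\colon\A\to\hP(\A)$ with $\hom(ya,F)\simeq F(a)$. The evaluation functors $\ev_a\colon\hP(\A)\to\hV$ preserve limits, are cocontinuous, and are jointly conservative. The objects $v\otimes ya$ with $v\in\V$ generate $\hP(\A)$ under colimits.
\item For every presentable left $\hV$-module $\M$, restriction along $y$ identifies cocontinuous functors $\hP(\A)\to\M$ with functors $\A\to\M$.
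\item A functor $g\colon\A\to\B$ has a left adjoint if and only if every $b\in\B$ admits a morphism $b\to ga$ for which all the induced maps $\A(a,a')\to\B(b,ga')$ are equivalences. A transformation $\id\to gf$ is the unit of an adjunction if and only if its components have this property. The dual statements hold for counits.
\end{enumerate}
\end{thm}

In particular, a functor $f\colon\A\to\B$ induces an adjunction $f_!\dashv f^*$ between $\hP(\A)$ and $\hP(\B)$, with $f_!y\simeq yf$ and $(f^*F)(a)\simeq F(fa)$. Both functors are cocontinuous, and $f_!$ is fully faithful when $f$ is.

\begin{notate}
We write $\PP(\A)\subseteq\hP(\A)$ for the full subcategory of presheaves with values in $\V$. It is a $\V$-category, and it is closed under small limits, small colimits and tensors with objects of $\V$. The right adjoint of $\ev_a$ is denoted by $R_a$, so that
\[ (R_aK)(c)\simeq[\A(a,c),K]. \]
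If $\A$ is locally small, then $y$ lands in $\PP(\A)$ and $R_a$ carries $\V$ into $\PP(\A)$.
\end{notate}

\begin{rem}\label{r:small}
If $\A$ is small, then $\PP(\A)$ is a presentable left $\V$-module. It is locally small, and is generated under small colimits by the objects $v\otimes ya$. Consequently, a cocontinuous functor out of $\hP(\A)$ which carries the representables into $\V$, or into some $\PP(\B)$, does the same for all of $\PP(\A)$.
\end{rem}

\begin{rem}\label{r:mates}
Let $f\colon\A\to\B$ be left adjoint to $g$. The counit gives a transformation $f_!yg\simeq yfg\to y$. The components of its transpose $yg\to f^*y$ are the adjunction equivalences $\A(a,gb)\to\B(fa,b)$. Hence $\A(a,g-)\simeq\B(fa,-)$ as functors, and $g_!\simeq f^*$ by Theorem~\ref{t:recall}(2).
\end{rem}

\subsection{Higher categories}\label{s:ncat}

For $0\le n\le\omega$ let $\Cn{n}$ be the $\infty$-category of small $(\infty,n)$-categories. Thus $\Cn{0}$ is the $\infty$-category of spaces, and $\Cn{\omega}$ is the limit of the $\Cn{m}$ along the functors which discard the non-invertible top cells. Each $\Cn{n}$ is presentable and cartesian closed, with internal hom $\Fun(-,-)$. For $\V=\Cn{n}$ with the cartesian product, $\V$-categories are large $(\infty,n+1)$-categories, where we read $\omega\pm1$ as $\omega$, and $\PP(\A)=\Fun(\A^{\op},\Cn{n})$. See~\cite{GH,Gold,Lou}.

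We regard every $(\infty,n)$-category as an $(\infty,\omega)$-category. An $(\infty,\omega)$-category $C$ is the colimit of the sequence of its cores $\iota_mC\in\Cn{m}$, which have the same objects as $C$. Spaces of objects and hom-categories commute with products and filtered colimits. A \emph{poset} is an $(\infty,\omega)$-category whose hom-categories are all $\emptyset$ or $\ast$.

\begin{rem}\label{r:full}
The inclusion $K'\subseteq K$ of a full subcategory is a monomorphism, and a functor factors through it as soon as it does so on objects. It follows that $\Fun(C,K')$ is a full subcategory of $\Fun(C,K)$. It also follows that, for a presheaf $G$ of $(\infty,n)$-categories on $\A$, any family of full subcategories $G'(a)\subseteq G(a)$ which is stable under the morphisms of $\A$ forms a subpresheaf.
\end{rem}

\section{Adjoint strings}\label{s:strings}

This section contains the formal part of the argument, for an arbitrary base $\V$. In \S\ref{s:atomic} we show that three adjoints force a $\V$-category to be a category of presheaves. In \S\ref{s:converse} we construct adjoint strings on categories of presheaves.

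\subsection{Atomic objects}\label{s:atomic}

\begin{define}
A locally small $\V$-category $\B$ has \emph{height at least $k$} if there is a string of adjunctions $Y_k\dashv\dots\dashv Y_1\dashv Y_0$ between $\B$ and $\PP(\B)$ in which $Y_0$ is the Yoneda embedding.
\end{define}

For the category called $\B$ we denote these functors, as far as they exist, by $U\dashv V\dashv W\dashv X\dashv Y$. For other categories we write $w\dashv l\dashv y$. In an adjoint triple, one outer functor is fully faithful if and only if the other is. Hence $W$ and $w$ are fully faithful.

\begin{define}
An object $a$ of a locally small $\V$-category $\B$ is \emph{atomic} if the functor $\B(a,-)\colon\B\to\V$ has a right adjoint.
\end{define}

\begin{prop}\label{p:reduction}
Let $\B$ have height at least $3$, and let $i\colon\A\to\B$ be the inclusion of the full subcategory of atomic objects.
\begin{enumerate}
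\item The functor $i$ has a left adjoint $l$ with $il\simeq VY$.
\item The functor $i^*Y\colon\B\to\PP(\A)$ is an equivalence, which identifies $i$ with the Yoneda embedding of $\A$. In particular $\PP(\A)$ is locally small.
\item If $\B$ has height at least $4$, then $\A$ has height at least $2$.
\end{enumerate}
\end{prop}

We first record how atomic objects interact with the adjoints of $Y$.

\begin{lemma}\label{l:atomic}
Let $\B$ have height at least $2$ and let $a\in\B$ be atomic. Then for every $F\in\PP(\B)$ the unit $\eta_F\colon F\to YXF$ is an equivalence at $a$. Moreover, $Wa\simeq Ya$.
\end{lemma}

\begin{proof}
Let $r$ be right adjoint to $\B(a,-)$ and let $K\in\V$. The counit $\ev_aYrK\to K$ transposes to a map $YrK\to R_aK$, whose value at $c$ is the adjunction equivalence $\B(c,rK)\to[\B(a,c),K]$. Thus $R_aK$ is representable. Since $Y$ is fully faithful, $\Map(\eta_F,G)$ is an equivalence for every representable $G$. Taking $G=R_aK$, we find that $\Map(\eta_F(a),K)$ is an equivalence for all $K\in\V$, so $\eta_F(a)$ is an equivalence. This yields equivalences
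\[ \Map(Wa,F)\simeq\Map(a,XF)\simeq\Map(Ya,YXF)\simeq\Map(Ya,F) \]
natural in $F\in\PP(\B)$, whence $Wa\simeq Ya$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:reduction}]
For every $b\in\B$ we have
\begin{equation}\label{e:corep}
\B(VYb,-)\simeq\hom(Yb,W-)\simeq\ev_bW,
\end{equation}
and this functor has the right adjoint $XR_b$. So $VYb$ is atomic, and $VY\simeq il$ for a functor $l\colon\B\to\A$. Applying $X$ to the unit $Y\to WVY$ gives a transformation
\[ u\colon\id\simeq XY\longrightarrow XWVY\simeq il. \]
Let $a\in\A$. As $W$ is fully faithful, the map $\hom(WVYb,Wa)\to\hom(Yb,Wa)$ is an equivalence. The three presheaves involved are representable by Lemma~\ref{l:atomic}, and $X$ is fully faithful on representables. Therefore $u_b^*\colon\B(lb,a)\to\B(b,a)$ is an equivalence, which proves (1).

Consider the presheaves $F\in\hP(\B)$ for which $u_b^*\colon F(lb)\to F(b)$ is an equivalence for all $b$. They are closed under colimits and tensors and include $Ya$ for $a\in\A$, so they include every $i_!G$. Hence $(i_!G)(b)\simeq(i_!G)(lb)\simeq G(lb)$, and $i_!$ carries $\PP(\A)$ into $\PP(\B)$. For $G\in\PP(\A)$, Lemma~\ref{l:atomic} now gives
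\[ G\simeq i^*i_!G\simeq i^*Y(Xi_!G), \]
so $i^*Y$ is essentially surjective.

Next, the counit $\varepsilon\colon i_!i^*Yb\to Yb$ is a map in $\PP(\B)$ which is an equivalence on $\A$. By Lemma~\ref{l:atomic}, the map $X\varepsilon$ is inverted by $\B(a,-)$ for all $a\in\A$. By~\eqref{e:corep} it follows that $WX\varepsilon$ is an equivalence, and hence so is $X\varepsilon$. Consequently
\[ \B(b,c)\simeq\hom(Yb,Yc)\xrightarrow{\ \varepsilon^*\ }\hom(i_!i^*Yb,Yc)\simeq\hom(i^*Yb,i^*Yc) \]
is an equivalence, that is, $i^*Y$ is fully faithful. Since $i^*Yi\simeq i^*i_!y\simeq y$, we obtain (2).

Finally, if $U$ exists then $XU$ is left adjoint to $VY\simeq il$. As $i$ is fully faithful, $XUi$ is left adjoint to $l$, which proves (3).
\end{proof}

\subsection{The height of a category of presheaves}\label{s:converse}

\begin{prop}\label{p:converse}
Let $\D$ be a small $\V$-category and let $\B=\PP(\D)$.
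\begin{enumerate}
\item $\B$ has height at least $2$, with $X=y^*$ and $W=y_!$.
\item If $\D$ has height at least $1$, then $\B$ has height at least $3$, with $V=l_!$.
\item If $\D$ has height at least $2$, then $\B$ has height at least $4$, with $U=w_!$.
\end{enumerate}
\end{prop}

\begin{proof}
By the Yoneda lemma $y^*Y\simeq\id_{\B}$. For $b\in\B$, the resulting map $\hom(F,Yb)\to\hom(y^*F,b)$ is an equivalence when $F$ is representable, and hence for all $F\in\hP(\B)$ because $y^*$ is cocontinuous. Thus $y^*\colon\PP(\B)\to\B$ is left adjoint to $Y$. By Remark~\ref{r:mates}, as far as $l$ and $w$ exist we have adjunctions
\[ w_!\ \dashv\ w^*\simeq l_!\ \dashv\ l^*\simeq y_!\ \dashv\ y^* \]
between $\hP(\D)$ and $\hP(\B)$. We must check that they restrict to $\V$-valued presheaves. For $y_!$ and $w_!$ this follows from Remark~\ref{r:small}. It remains to treat $l_!$, without assuming that $w$ exists.

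The underlying $\infty$-category of $\D$ is small, and it has small coproducts because it is reflective in $\B$. It is therefore a poset, by Freyd's classical argument: the spaces $\Map(\lambda\cdot d,d')\simeq\Map(d,d')^{\lambda}$ have homotopy sets of bounded cardinality as $\lambda$ varies, so $\Map(d,d')$ is empty or contractible.

Choose a small regular cardinal $\mu$, larger than the cardinality of this poset, such that $\V$ is $\mu$-compactly generated and its $\mu$-compact objects are closed under $\otimes$. Then $\B$ is $\mu$-compactly generated by the objects $v\otimes yd$ with $v$ a $\mu$-compact object. Let $j\colon\B_0\to\B$ be the inclusion of the small full subcategory of $\mu$-compact objects. It is stable under tensoring with the $\mu$-compact objects of $\V$, so $\B(b_0,-)\colon\B\to\V$ preserves $\mu$-filtered colimits for every $b_0\in\B_0$. In other words, $j^*Y$ preserves small $\mu$-filtered colimits. So does $l_!Y\simeq yl$: the functor $l$ preserves colimits, and a $\mu$-filtered diagram in $\D$ becomes constant after a cofinal restriction.

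The counit of $j_!\dashv j^*$ induces a map $l_!j_!j^*F\to l_!F$, which is an equivalence for $F=Yb_0$ with $b_0\in\B_0$. By the previous paragraph it is an equivalence for every representable $F$, and by cocontinuity for every $F\in\hP(\B)$. If $F\in\PP(\B)$, then $j^*F\in\PP(\B_0)$, and so $l_!F\simeq l_!j_!j^*F$ lies in $\PP(\D)$ by Remark~\ref{r:small}.
\end{proof}

\begin{cor}\label{c:recover}
If $\D$ is small and has height at least $1$, then the atomic objects of $\PP(\D)$ are exactly the representable presheaves. In particular, $\PP(\D)$ determines $\D$.
\end{cor}

\begin{proof}
The functor $\hom(yd,-)\simeq\ev_d$ has the right adjoint $R_d$. Conversely, if $a$ is atomic then $a\simeq VYa\simeq l_!Ya\simeq yla$, by Propositions~\ref{p:reduction} and~\ref{p:converse}.
\end{proof}

\begin{example}\label{ex:one}
Let $\one$ be the terminal $\V$-category, which has a single object, with endomorphism object $\ast$. Its Yoneda embedding picks out the terminal presheaf. By Theorem~\ref{t:recall}(3) it has a left adjoint, and this has a further left adjoint which picks out the initial presheaf. Hence $\PP(\one)$ has height at least $4$. It is the category of modules over the terminal algebra, and is equivalent to $\V$ when the unit of $\V$ is terminal.
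\end{example}

\section{The characterization over a general base}\label{s:general}

We now determine when Example~\ref{ex:one} is the only $\V$-category of height at least $4$. By Proposition~\ref{p:reduction}, we have to understand the categories $\A$ of height at least $2$ for which $\PP(\A)$ is locally small. The latter hypothesis is exploited through the lemma of \S\ref{s:diagonal}. In \S\ref{s:cosub} we deduce that the presheaves $wa$ take co-subterminal values, and in \S\ref{s:unique} we conclude.

\subsection{A diagonal argument}\label{s:diagonal}

\begin{lemma}\label{l:diagonal}
Suppose that $\A$ and $\PP(\A)$ are locally small. Let $G\in\PP(\A)$, and let
\[ G\xrightarrow{\ \sigma_j\ }\Phi_j\xrightarrow{\ \rho_j\ }G,\qquad\rho_j\sigma_j\simeq\id, \]
be a family of retraction diagrams in $\PP(\A)$ indexed by a large set $J$. Suppose that for each $a\in\A$ the map $\sigma_j(a)$ is an equivalence for all but a small set of $j$. Then $\sigma_j$ is an equivalence for all but a small set of $j$.
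\end{lemma}

\begin{proof}
Let $T$ be the product of the objects $(\Phi_j,\rho_j)$ in $\hP(\A)_{/G}$, with projections $p_j\colon T\to\Phi_j$. Each $T(a)$ is a product in $\hV_{/G(a)}$ in which all but a small set of factors are terminal. Hence $T\in\PP(\A)$, and $\pi_0\Map(T,T)$ is small.

Define $s_j\colon\Phi_j\to T$ over $G$ by $p_js_j=\id$ and $p_ks_j=\sigma_k\rho_j$ for $k\ne j$, and put $e_j=s_jp_j$. If $e_j\simeq e_k$ with $j\ne k$, then
\[ \id_{\Phi_j}\simeq p_je_js_j\simeq(p_js_k)(p_ks_j)\simeq\sigma_j\rho_k\sigma_k\rho_j\simeq\sigma_j\rho_j, \]
so $\sigma_j$ is an equivalence. Thus $j\mapsto[e_j]\in\pi_0\Map(T,T)$ is injective on the set of those $j$ for which $\sigma_j$ is not an equivalence.
\end{proof}

\subsection{Co-subterminal objects}\label{s:cosub}

\begin{define}
An object $m\in\V$ is \emph{co-subterminal} if $\Map(m,K)$ is empty or contractible for every $K\in\V$. We write $\Q\subseteq\V$ for the full subcategory of such objects.
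\end{define}

\begin{rem}\label{r:Q}
A space $Z$ is empty or contractible if and only if the two projections $Z\times Z\to Z$ are homotopic, if and only if its diagonal is an equivalence. Hence $m\in\Q$ if and only if the two inclusions $m\to m\amalg m$ are homotopic, if and only if the fold map $m\amalg m\to m$ is an equivalence.

The last description shows that $\Q$ is closed under small colimits and under tensoring on either side with objects of $\V$. It also exhibits $\Q$ as a pullback of colimit-preserving functors $\V\to\Fun(\Delta^1,\V)\leftarrow\V$, so $\Q$ is presentable by~\cite[Proposition 5.5.3.13]{HTT}. Now $\Q$ is a poset, and each of its elements is the join of a subset of a fixed small set of generators. So $\Q$ is a small complete lattice. Its joins are coproducts in $\V$, its least element is $\emptyset$, and $\otimes$ preserves joins in each variable.
\end{rem}

\begin{notate}\label{n:H}
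Let $\A$ have height at least $2$, with adjoints $w\dashv l\dashv y$, and let $b\in\A$. The functor $h_b=\ev_bw\colon\A\to\V$ has the right adjoint $r_b=lR_b$. We put $H_b=yr_b\colon\V\to\PP(\A)$, so that, naturally in $K$,
\[ H_b(K)(c)\simeq[h_bc,K]=[(wc)(b),K]. \]
\end{notate}

\begin{prop}\label{p:key}
Suppose that $\A$ has height at least $2$ and that $\PP(\A)$ is locally small. Then $(wa)(b)$ is co-subterminal for all $a,b\in\A$.
\end{prop}

\begin{proof}
Write $h=h_b$, $H=H_b$ and $m=ha=(wa)(b)$. For a small infinite regular cardinal $\mu$ and a subset $S\subseteq\mu$, form the pushout
\[ \Phi_{\mu,S}=H(m)\amalg_{H(S\cdot m)}H(\mu\cdot m) \]
along the fold map $S\cdot m\to m$ and the inclusion $S\cdot m\to\mu\cdot m$. Let
\[ \Phi_\mu=\colim_{S\subseteq\mu,\ |S|<\mu}\Phi_{\mu,S}\in\PP(\A). \]
The inclusion $\sigma_\mu\colon H(m)\to\Phi_\mu$ has a retraction $\rho_\mu$, induced by the fold map $\nabla\colon\mu\cdot m\to m$.

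The indexing poset is $\mu$-filtered, and $\mu\cdot m$ is the colimit of the $S\cdot m$. For $c\in\A$, the functor $[hc,-]\colon\V\to\V$ is a right adjoint, hence accessible. So for all sufficiently large $\mu$ the map $\colim_S[hc,S\cdot m]\to[hc,\mu\cdot m]$ is an equivalence, and so is its pushout $\sigma_\mu(c)$. By Lemma~\ref{l:diagonal}, the map $\sigma_\mu$ itself is an equivalence for all sufficiently large $\mu$. Fix such a $\mu$ for which, in addition, the unit $I$ is $\mu$-compact.

The category $\A$ has small coproducts, being reflective in $\PP(\A)$, and the left adjoint $h$ preserves them. For $c=\mu\cdot a$ we therefore have $hc\simeq\mu\cdot m$. Writing $M=\mu\cdot m$, we get
\[ \Phi_{\mu,S}(c)\simeq[M,m]\amalg_{[M,S\cdot m]}[M,M]. \]
The maps $\id_M$ and $\nabla$ define two points $I\to\Phi_{\mu,S}(c)$, compatibly in $S$. Their images in $\Phi_\mu(c)$ are identified by the equivalence $\rho_\mu(c)$, and are therefore homotopic. Since $I$ is $\mu$-compact, the two points are already homotopic in $\Phi_{\mu,S}(c)$ for some $S$ with $|S|<\mu$.

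Let $\mathrm{in}_1,\mathrm{in}_2\colon m\to m\amalg m$ be the inclusions. Define $\pi\colon M\to m\amalg m$ to be $\mathrm{in}_1$ on the summands indexed by $S$ and $\mathrm{in}_2$ on the others. Composition with $\mathrm{in}_1$ and with $\pi$ induces a map $\Phi_{\mu,S}(c)\to[M,m\amalg m]$, which sends our two points to $\pi$ and $\mathrm{in}_1\circ\nabla$. These maps are thus homotopic. Restricting them to a summand outside $S$ gives $\mathrm{in}_2\simeq\mathrm{in}_1$, so $m\in\Q$ by Remark~\ref{r:Q}.
\end{proof}

\subsection{Uniqueness in height four}\label{s:unique}

\begin{thm}\label{t:general}
The following are equivalent:
\begin{enumerate}
\item Every locally small $\V$-category of height at least $4$ is equivalent to $\PP(\one)$.
\item The only $q\in\Q$ with $q\otimes q\simeq q$ is the initial object.
\end{enumerate}
\end{thm}

The examples which appear when (2) fails are supplied by the next lemma.

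\begin{lemma}\label{l:idempotent}
Let $q\in\Q$ satisfy $q\otimes q\simeq q$, and let $\D\subseteq\V$ be the full $\V$-subcategory of those $d\in\Q$ with $d\otimes q\simeq d$. Then $\D$ is small and has height at least $2$.
\end{lemma}

\begin{proof}
By Remark~\ref{r:Q}, the category $\D$ is small and is closed in $\V$ under small colimits and under the functors $v\otimes-$. The cocontinuous extension of the inclusion $\D\subseteq\V$ therefore restricts to a functor $l\colon\PP(\D)\to\D$ with $ly\simeq\id$. The induced map $\hom(G,yd)\to[lG,d]$ is an equivalence for representable $G$, and hence for all $G$. So $l\dashv y$.

We claim that for every $G\in\PP(\D)$ there exists a map $lG\to G(q)$ in $\V$. For $G=yd$ we take the transpose $d\to[q,d]$ of the equivalence $d\otimes q\simeq d$. The claim is clearly stable under tensors. It is stable under small colimits, since $l(\colim G_i)$ is the join of the $lG_i$ in $\Q$, which is their coproduct. This proves the claim.

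Now let $d\in\D$ and $v\in\V$. Since $l(d\otimes yq)\simeq d\otimes q\simeq d$, the functor $l$ induces a map
\[ \Map(v\otimes d,G(q))\simeq\Map(v\otimes d\otimes yq,G)\longrightarrow\Map(v\otimes d,lG). \]
Both spaces are empty or contractible because $v\otimes d\in\Q$. By the claim, the source is non-empty whenever the target is. So $\hom(d\otimes yq,G)\to[d,lG]$ is an equivalence, and $l$ has a left adjoint by Theorem~\ref{t:recall}(3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:general}]
Suppose that (2) fails for some $q$, and let $\D$ be as in Lemma~\ref{l:idempotent}. Then $\PP(\D)$ has height at least $4$ by Proposition~\ref{p:converse}. Since $\D$ contains the inequivalent objects $\emptyset$ and $q$, Corollary~\ref{c:recover} shows that $\PP(\D)\not\simeq\PP(\one)$.

Conversely, assume (2) and let $\B$ have height at least $4$. By Proposition~\ref{p:reduction} we have $\B\simeq\PP(\A)$ with $\A$ of height at least $2$. By Proposition~\ref{p:key} all the objects $(wa)(b)$ lie in the small complete lattice $\Q$. Let $p$ be their join, and put $K=p\otimes p$. We show that $p\le K$.

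Fix $a,b\in\A$. Using Notation~\ref{n:H} and the equivalence $a\simeq lwa$, we have
\[ \Map((wa)(b),K)\simeq\Map(a,r_bK)\simeq\Map(lwa,r_bK)\simeq\Map(wa,H_b(K)). \]
For each $c$ the object $H_b(K)(c)\simeq[(wc)(b),K]$ is subterminal, because $v\otimes(wc)(b)\in\Q$ for all $v$. It receives a map from $(wa)(c)$, because $(wa)(c)\otimes(wc)(b)\le p\otimes p$. Hence the projection $wa\times H_b(K)\to wa$ is an equivalence at every $c$, and we obtain a map $wa\to H_b(K)$. It follows that $(wa)(b)\le K$, and so $p\le p\otimes p$.

Now put $q=\bigvee_{k\ge1}p^{\otimes k}$. Then $q\otimes q=\bigvee_{k\ge2}p^{\otimes k}=q$, so $q=\emptyset$ by (2). Thus every $wa$ is the initial presheaf. Since $w$ is fully faithful, all hom objects of $\A$ are terminal. Finally $\A$ is non-empty, as it contains $l(\emptyset)$. Hence $\A\simeq\one$.
\end{proof}

\begin{cor}\label{c:base}
The locally small $\V$-categories of height at least $4$ are exactly those equivalent to $\V$ if and only if the unit of $\V$ is terminal and condition \textup{(2)} of Theorem~\ref{t:general} holds.
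\end{cor}

\begin{proof}
In view of Theorem~\ref{t:general} and Example~\ref{ex:one}, it remains to see that $\V\simeq\PP(\one)$ forces $I$ to be terminal. The unit is atomic in $\V$, and by Corollary~\ref{c:recover} the only atomic object of $\PP(\one)$ is the terminal one.
\end{proof}

\begin{example}\label{ex:disjoint}
Suppose that coproducts in $\V$ are disjoint. Any $m\in\Q$ then maps to $m\times_{m\amalg m}m\simeq\emptyset$, so $\Q=\{\emptyset\}$. Hence $\V$ is the unique $\V$-category of height at least $4$, for every presentably monoidal structure with terminal unit. This applies to Grothendieck topoi, $\infty$-topoi, posets, strict $n$-categories and $\Cn{n}$ with their cartesian products. It also applies to $\Cn{\omega}$ with the Gray tensor product~\cite{Campion}.
\end{example}

\begin{example}
If $\V$ is pointed, then the identity of any $m\in\Q$ is null, so again $\Q=\{\emptyset\}$. In this case $\PP(\one)$ is the zero category. Thus no non-zero linear or spectral category has height at least $4$. On the other hand, condition (2) fails for every non-trivial unital quantale, and for the product of $\Set$ with such a quantale.
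\end{example}

\section{The size of higher categories}\label{s:size}

From now on $\V=\Cn{n}$ with its cartesian product, where $0\le n\le\omega$. To classify the categories of height at least $3$ we must control $\A$ without the help of the functor $w$. We introduce higher retracts in \S\ref{s:retracts}, construct presheaves which detect them in \S\ref{s:separators}, and prove the substitute for the Freyd--Street theorem in \S\ref{s:FS}. In \S\ref{s:classification} we show that this substitute is strong enough for the classification.

\subsection{Higher retracts}\label{s:retracts}

\begin{define}[cf.~\cite{GJF}]
Let $x,a$ be objects of an $(\infty,\omega)$-category $C$. We write $x\preceq_0a$ if $x\simeq a$. We write $x\preceq_{k+1}a$ if there are $f\colon x\to a$ and $g\colon a\to x$ such that $\id_x\preceq_kgf$ in $C(x,x)$. If $x\preceq_ka$ we call $x$ a \emph{$k$-retract} of $a$. If this holds for some finite $k$, we write $x\preceq a$ and call $x$ a \emph{higher retract} of $a$.
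\end{define}

\begin{lemma}\label{l:retracts}\leavevmode
\begin{enumerate}
\item The relation $\preceq_k$ is reflexive, transitive and preserved by functors, and it implies $\preceq_{k+1}$.
\item In an $(\infty,m)$-category with $m$ finite, $\preceq$ coincides with $\preceq_m$. In a poset it is equality.
\item Write $x\sim x'$ if $x\preceq x'\preceq x$. If $\A$ is locally small and $a\in\A$, then the higher retracts of $a$ fall into a small set of classes for $\sim$.
\end{enumerate}
\end{lemma}

\begin{proof}
All the claims in (1) follow by induction on $k$. For transitivity, suppose that $(f,g)$ witnesses $x\preceq_{k+1}x'$ and $(f',g')$ witnesses $x'\preceq_{k+1}x''$. Applying the functor $g\circ-\circ f$ to $\id_{x'}\preceq_kg'f'$ gives $\id_x\preceq_kgf\preceq_k(gg')(f'f)$.

In an $\infty$-groupoid or a poset, two objects with morphisms in both directions are equivalent. This gives the case $m=0$ of (2) and the claim about posets. The general case follows by induction on $m$.

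For (3), choose for each $x\preceq a$ morphisms $f,g$ with $\id_x\preceq gf$, and assign to $x$ the equivalence class of $fg\in\A(a,a)$. There is a small set of such classes. If $x$ and $x'$ receive the same class, then
\[ \id_x\preceq gf\preceq gfgf\simeq(gf')(g'f), \]
so $x\preceq x'$. By symmetry $x\sim x'$.
\end{proof}

\subsection{Separating presheaves}\label{s:separators}

\begin{prop}\label{p:separating}
Let $\A$ be a locally small $(\infty,n+1)$-category and let $x\in\A$. Then there is a map $\ast\to\Phi_x$ in $\PP(\A)$ which is not an equivalence at $x$, but is an equivalence at every $a$ with $x\not\preceq a$.
\end{prop}

We prove this by induction on $n$, together with a companion statement about small $(\infty,n)$-categories.

\begin{define}
Let $C$ be a small $(\infty,n)$-category and $x\in C$. A \emph{separator} of $x$ consists of a functor $q\colon C\to K$ to a small $(\infty,n)$-category and an object $o\in K$, such that $K(o,o)\simeq\ast$, $q(x)\not\simeq o$, and $q(a)\simeq o$ whenever $x\not\preceq a$.
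\end{define}

\begin{lemma}\label{l:step}
In the situation of Proposition~\ref{p:separating}, the required map exists as soon as $\id_x\in\A(x,x)$ has a separator.
\end{lemma}

\begin{proof}
Let $(q\colon\A(x,x)\to K,\,o)$ be a separator of $\id_x$. Consider the presheaf $R_xK\in\PP(\A)$, whose value at $a$ is $\Fun(\A(x,a),K)$. By adjunction, $o$ and $q$ determine maps
\[ \ast\longrightarrow R_xK\longleftarrow yx. \]
At $a$, the first picks out the constant functor with value $o$, and the second sends $g\colon a\to x$ to the functor $q(g\circ-)$. Let $\Phi_x(a)\subseteq(R_xK)(a)$ be the full subcategory spanned by the objects in the images of these two maps. By Remark~\ref{r:full} this defines a presheaf $\Phi_x$ with a map $\ast\to\Phi_x$.

The category $\Phi_x(x)$ contains both $q$ and the constant functor, and these are inequivalent since $q(\id_x)\not\simeq o$. Suppose now that $x\not\preceq a$. For all $f\colon x\to a$ and $g\colon a\to x$ we then have $\id_x\not\preceq gf$, and so $q(gf)\simeq o$. Hence every object of $\Phi_x(a)$ is a functor with values in the full subcategory $K'\subseteq K$ spanned by $o$. But $K'\simeq\ast$. Thus $\Phi_x(a)$ is a non-empty full subcategory of $\Fun(\A(x,a),K')\simeq\ast$.
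\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:separating}]
By Lemma~\ref{l:step}, it is enough to show that every object $x$ of a small $(\infty,n)$-category $C$ has a separator. For $n=0$, take $K=\{0,1\}$ and $o=0$, and let $q$ be the characteristic function of the component of $x$.

Suppose the claim holds for some finite $n$, and let $C$ be a small $(\infty,n+1)$-category. Lemma~\ref{l:step} provides a presheaf $\Phi_x$ on $C$, which we view as a functor of $(\infty,n+1)$-categories $C\to(\Cn{n})^{\op}$. Let $K$ be the small full subcategory of the target spanned by the values of $\Phi_x$ and by $o=\ast$. Since $\Fun(\ast,\ast)\simeq\ast$, this is a separator of $x$.

It remains to treat $n=\omega$. For each finite $j$ choose a separator $(q_j\colon\iota_jC\to K_j,\,o_j)$ of $x$. The $q_j$ with $j\ge m$ define a functor $\iota_mC\to\prod_{j\ge m}K_j$. As $m$ varies, these functors are compatible with the inclusions of the cores and with the projections between the products. In the colimit we obtain
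\[ q\colon C\simeq\colim_m\iota_mC\longrightarrow K:=\colim_m\prod_{j\ge m}K_j. \]
Let $o\in K$ be the image of $(o_j)_j$. Since objects and hom-categories commute with products and filtered colimits, we have $K(o,o)\simeq\ast$ and $q(x)\not\simeq o$. If $x\not\preceq a$ in $C$, then $x\not\preceq a$ in each $\iota_jC$ by Lemma~\ref{l:retracts}(1). In that case $q_j(a)\simeq o_j$ for all $j$, and so $q(a)\simeq o$.
\end{proof}

\subsection{Locally small categories of presheaves}\label{s:FS}

\begin{thm}\label{t:size}
Let $\A$ be a locally small $(\infty,n+1)$-category. Each of the following conditions implies the next, and they are equivalent when $n\le1$.
\begin{enumerate}
\item Every object of $\A$ is a $2$-retract of a member of a fixed small set of objects.
\item $\PP(\A)$ is locally small.
\item Every object of $\A$ is a higher retract of a member of a fixed small set of objects.
\end{enumerate}
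\end{thm}

For the first implication we need a lemma. Recall that a map $P\to P'$ in an $\infty$-category with pushouts is an \emph{epimorphism} if its codiagonal is an equivalence. This means that $\Map(P',E)\to\Map(P,E)$ is a monomorphism of spaces for all $E$.

\begin{lemma}\label{l:epi}
Let $x\preceq_2a$ in $\A$, and let $\varepsilon\colon F'\to F$ be a map in $\hP(\A)$ which is an equivalence at $a$. Then $\varepsilon_x\colon F'(x)\to F(x)$ is an epimorphism of large $(\infty,n)$-categories.
\end{lemma}

\begin{proof}
If $n=0$, then $x$ is an ordinary retract of $a$ and $\varepsilon_x$ is an equivalence. Assume that $n\ge1$. Choose $f\colon x\to a$, $g\colon a\to x$ and $2$-morphisms $s\colon\id_x\to gf$, $t\colon gf\to\id_x$ with $ts\simeq\id$. For any presheaf $G$ these induce functors $g^*\colon G(x)\to G(a)$ and $f^*\colon G(a)\to G(x)$, together with natural transformations $s$ and $t$ which exhibit the identity as a retract of $f^*g^*$. All of these are compatible with maps of presheaves.

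In particular, every $u\in F(x)$ is a retract of $f^*g^*u$, which lies in the essential image of $\varepsilon_x$. Moreover, for $u,u'\in G(x)$ the composite
\[ G(x)(u,u')\xrightarrow{\ g^*\ }G(a)(g^*u,g^*u')\xrightarrow{\ t_{u'}\circ f^*(-)\circ s_u\ }G(x)(u,u') \]
is homotopic to the identity, by the naturality of $s$. Applying this to $G=F'$ and $G=F$, we see that each map induced by $\varepsilon_x$ on hom-categories is, up to homotopy, a retract of one induced by $\varepsilon_a$. So $\varepsilon_x$ is fully faithful.

Now regard $\varepsilon_x$ as a functor of categories enriched in $(\infty,n-1)$-categories. Then $(\varepsilon_x)_!$ is fully faithful. Its image is closed under colimits, tensors and retracts, hence contains the representables, and so $(\varepsilon_x)_!$ is an equivalence. By Theorem~\ref{t:recall}(2), for any large $(\infty,n)$-category $E$, restriction along $\varepsilon_x$ is an equivalence on spaces of functors into $\hP(E)$. Since $E$ is a full subcategory of $\hP(E)$, it is a monomorphism on spaces of functors into $E$.
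\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:size}]
Assume (1), and let $j\colon\A_0\to\A$ be the inclusion of the full subcategory on the given small set. For $F,G\in\PP(\A)$, the counit $j_!j^*F\to F$ is an equivalence on $\A_0$. Since pushouts are computed objectwise, Lemma~\ref{l:epi} shows that it is an epimorphism in $\hP(\A)$. Hence $\Map(F,G)$ is a union of components of $\Map(j_!j^*F,G)\simeq\Map(j^*F,j^*G)$, which is small by Remark~\ref{r:small}. Replacing $F$ by $v\otimes F$, we see that $\Map(v,\hom(F,G))$ is small for every $v\in\V$. Thus $\hom(F,G)\in\V$, which is (2).

Assume (2), and let $J$ be a set of representatives for the $\sim$-classes of objects of $\A$. For $x\in J$, Proposition~\ref{p:separating} gives a retraction diagram $\ast\to\Phi_x\to\ast$. By Lemma~\ref{l:retracts}(3), for each $a$ the map $\ast\to\Phi_x(a)$ is an equivalence for all but a small set of $x\in J$. Since none of the maps $\ast\to\Phi_x$ is an equivalence, Lemma~\ref{l:diagonal} shows that $J$ is small. This gives (3).

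If $n\le1$, then $\A$ is an $(\infty,2)$-category, and (3) implies (1) by Lemma~\ref{l:retracts}(2).
\end{proof}

For $n=0$ these conditions say that $\A$ is small, as in~\cite{FS}, because the idempotent completion of a small $\infty$-category is small. This is no longer so for $n\ge1$.

\begin{example}\label{ex:failure}
Let $J$ be a large set which is not small. Define a bicategory $\A$ with object set $J$ as follows. The category $\A(x,x)$ is that of non-empty finite sets, and for $x\ne x'$ the category $\A(x,x')$ is its full subcategory of sets of even cardinality. Composition is the cartesian product, and the identities are singletons.

No two distinct objects are equivalent, since a composite $x\to x'\to x$ with $x\ne x'$ has even cardinality. So $\A$ is locally small but not small. On the other hand, a singleton is a retract of any non-empty set, so every object is a $2$-retract of every other. By Theorem~\ref{t:size}, the category $\Fun(\A^{\op},\Cn{n})$ is locally small for every $1\le n\le\omega$.
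\end{example}

\subsection{The classification}\label{s:classification}

The phenomenon of Example~\ref{ex:failure} disappears in the presence of products. We say that $\A$ \emph{has small powers} if for every $b\in\A$ and every small cardinal $\lambda$ there is an object $b^\lambda$ representing the presheaf $\A(-,b)^\lambda$.

\begin{prop}\label{p:powers}
Let $\A$ be a locally small $(\infty,n+1)$-category with small powers. If $\PP(\A)$ is locally small, then $\A$ is a small poset.
\end{prop}

The proof depends on two lemmas. In both of them, retracts are taken in the $(\infty,\omega)$-category of small $(\infty,\omega)$-categories.

\begin{lemma}\label{l:homs}
If $k\ge1$ and $D\preceq_{k+1}C$, then every hom-category of $D$ is a $k$-retract of a hom-category of $C$.
\end{lemma}

\begin{proof}
Unwinding the definition twice, we find functors $f\colon D\to C$, $g\colon C\to D$ and natural transformations $s\colon\id_D\to gf$, $t\colon gf\to\id_D$ such that $\id\preceq_{k-1}ts$ in $Z=\Fun(D,D)(\id_D,\id_D)$. For $d,d'\in D$, the composite
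\[ D(d,d')\xrightarrow{\ f\ }C(fd,fd')\xrightarrow{\ t_{d'}\circ g(-)\circ s_d\ }D(d,d') \]
is equivalent to $(ts)_{d'}\circ-$, by the naturality of $s$. It is thus the image of $ts$ under the functor
\[ Z\longrightarrow D(d',d')\longrightarrow\Fun(D(d,d'),D(d,d')) \]
given by evaluation and composition. This functor sends the identity to the identity, so the claim follows from Lemma~\ref{l:retracts}(1).
\end{proof}

\begin{lemma}\label{l:bounded}
Let $N$ be a small $(\infty,\omega)$-category, let $\C$ be a small set of small $(\infty,\omega)$-categories, and let $k\ge1$. Suppose that for arbitrarily large small cardinals $\lambda$, the power $N^\lambda$ is a $k$-retract of a member of $\C$. Then $N$ is $\emptyset$ or $\ast$.
\end{lemma}

\begin{proof}
We use induction on $k$. For $k=1$, the set $\pi_0\Map(N\times N,N)^\lambda$ is a retract of $\pi_0\Map(N\times N,C)$ for some $C\in\C$. The cardinalities of the latter sets are bounded, so $\pi_0\Map(N\times N,N)$ has only one element. Thus the two projections $N\times N\to N$ are homotopic, and every space $\Map(E,N)$ is empty or contractible. If $N$ has an object, all these spaces are non-empty and $N\simeq\ast$.

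Suppose the claim holds for $k$, and that $N$ satisfies the hypothesis for $k+1$. For $d,d'\in N$, the power $N(d,d')^\lambda$ is a hom-category of $N^\lambda$. By Lemma~\ref{l:homs}, the inductive hypothesis applies to $N(d,d')$ and the small set of hom-categories of members of $\C$. So every $N(d,d')$ is $\emptyset$ or $\ast$, that is, $N$ is a poset. Then $\Fun(N^\lambda,N^\lambda)$ is a poset too, and a relation $\id\preceq_kgf$ in it is an equality. Hence $N$ satisfies the hypothesis with $k=1$, a case already treated.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:powers}]
By Theorem~\ref{t:size} there is a small set $S$ of objects such that every object of $\A$ is a higher retract of a member of $S$. Let $a,b\in\A$. For each small cardinal $\lambda$ there is a $k(\lambda)\ge1$ such that $b^\lambda$ is a $k(\lambda)$-retract of a member of $S$. A countable union of small sets is small, so some value $k$ occurs for arbitrarily large $\lambda$. Applying the functor $\A(a,-)$, we see that $N=\A(a,b)$ satisfies the hypothesis of Lemma~\ref{l:bounded} with $\C=\{\A(a,s):s\in S\}$. Thus $\A$ is a poset. By Lemma~\ref{l:retracts}(2) every object of $\A$ then belongs to $S$.
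\end{proof}

\begin{thm}\label{t:higher}
Let $\B$ be a locally small $(\infty,n+1)$-category.
\begin{enumerate}
\item $\B$ has height at least $3$ if and only if $\B\simeq\Fun(L^{\op},\Cn{n})$ for a small complete lattice $L$, which is then unique up to isomorphism.
\item $\B$ has height at least $4$ if and only if $\B\simeq\Cn{n}$.
\item $\B$ does not have height at least $5$.
\end{enumerate}
\end{thm}

\begin{proof}
Suppose that $\B$ has height at least $3$. By Proposition~\ref{p:reduction} we have $\B\simeq\PP(\A)$, where $\A$ is reflective in $\PP(\A)$. So $\A$ is closed under small products in $\PP(\A)$, and in particular it has small powers. By Proposition~\ref{p:powers} it is a small poset, and it is a complete lattice because it has all products.

Conversely, let $L$ be a small complete lattice. For $G\in\PP(L)$ put
\[ lG=\bigvee\{d\in L: G(d)\ne\emptyset\}. \]
The values of $yd$ are $\emptyset$ and $\ast$, so $\hom(G,yd)$ is $\ast$ if $lG\le d$ and is $\emptyset$ otherwise. By Theorem~\ref{t:recall}(3), this formula defines a left adjoint of $y$. Hence $\PP(L)$ has height at least $3$ by Proposition~\ref{p:converse}, and it determines $L$ by Corollary~\ref{c:recover}. This proves (1).

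Statement (2) is a case of Example~\ref{ex:disjoint}. For (3) we may assume by (2) that $\B=\Cn{n}=\PP(\one)$. By Proposition~\ref{p:converse} and Example~\ref{ex:one} we have $U(\ast)\simeq Y(\emptyset)$, and the value of this presheaf at $\ast$ is empty. So $U$ does not preserve the terminal object, and has no left adjoint.
\end{proof}

\begin{rem}\label{r:pullbacks}
As in the case of sets~\cite{RW}, the existence of $U$ in Theorem~\ref{t:higher}(2) may be replaced by the weaker assumption that $V$ exists and preserves pullbacks. Indeed, in that case $\B\simeq\PP(L)$, and $l$ preserves pullbacks because $yl\simeq VY$ does. The pullback of the two inclusions $\ast\to\ast\amalg\ast$ in $\PP(L)$ is the empty presheaf. Applying $l$, we find that the least element of $L$ is the greatest one. So $L$ is a point and $\B\simeq\Cn{n}$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{BSP} C.~Barwick and C.~Schommer-Pries, \emph{On the unicity of the theory of higher categories}, J. Amer. Math. Soc. \textbf{34} (2021), 1011--1058.

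\bibitem{BM} S.~Ben-Moshe, \emph{Naturality of the $\infty$-categorical enriched Yoneda embedding}, J. Pure Appl. Algebra \textbf{228} (2024); arXiv:2301.00601.

\bibitem{Campion} T.~Campion, \emph{The Gray tensor product of $(\infty,n)$-categories}, preprint, 2023.

\bibitem{Foltz} F.~Foltz, \emph{L\'egitimit\'e des cat\'egories de pr\'efaisceaux}, Diagrammes \textbf{1} (1979), F1--F5.

\bibitem{FS} P.~Freyd and R.~Street, \emph{On the size of categories}, Theory Appl. Categ. \textbf{1} (1995), no.~9, 174--178.

\bibitem{GJF} D.~Gaiotto and T.~Johnson-Freyd, \emph{Condensations in higher categories}, arXiv:1905.09566.

\bibitem{GH} D.~Gepner and R.~Haugseng, \emph{Enriched $\infty$-categories via non-symmetric $\infty$-operads}, Adv. Math. \textbf{279} (2015), 575--716.

\bibitem{Gold} Z.~Goldthorpe, \emph{Homotopy theories of $(\infty,\infty)$-categories as universal fixed points with respect to weak enrichment}, Int. Math. Res. Not. IMRN (2023).

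\bibitem{Heine} H.~Heine, \emph{An equivalence between enriched $\infty$-categories and $\infty$-categories with weak action}, Adv. Math. \textbf{417} (2023), 108941.

\bibitem{HeineBi} H.~Heine, \emph{On bi-enriched $\infty$-categories}, preprint, 2024.

\bibitem{Hin1} V.~Hinich, \emph{Yoneda lemma for enriched $\infty$-categories}, Adv. Math. \textbf{367} (2020), 107129.

\bibitem{Hin2} V.~Hinich, \emph{Colimits in enriched $\infty$-categories and Day convolution}, Theory Appl. Categ. \textbf{39} (2023).

\bibitem{Lou} F.~Loubaton, \emph{Categorical theory of $(\infty,\omega)$-categories}, preprint, 2024.

\bibitem{LW} R.~B.~B.~Lucyshyn-Wright, \emph{Totally distributive toposes}, J. Pure Appl. Algebra \textbf{216} (2012); arXiv:1108.4032.

\bibitem{HTT} J.~Lurie, \emph{Higher topos theory}, Annals of Mathematics Studies, vol.~170, Princeton University Press, 2009.

\bibitem{MRW} F.~Marmolejo, R.~Rosebrugh and R.~J.~Wood, \emph{Completely and totally distributive categories I}, J. Pure Appl. Algebra \textbf{216} (2012), 1775--1790.

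\bibitem{RW} R.~Rosebrugh and R.~J.~Wood, \emph{An adjoint characterization of the category of sets}, Proc. Amer. Math. Soc. \textbf{122} (1994), no.~2, 409--413.

\bibitem{CCD} R.~Rosebrugh and R.~J.~Wood, \emph{Constructive complete distributivity IV}, Appl. Categ. Structures \textbf{2} (1994), no.~2, 119--144.

\bibitem{SW} R.~Street and R.~Walters, \emph{Yoneda structures on 2-categories}, J. Algebra \textbf{50} (1978), 350--379.

\end{thebibliography}

\end{document}
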